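\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Uniqueness of Determinantal Presentations and a Serre Correspondence
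for Buchsbaum-Rim Sheaves\thanks{Mathematics Subject Classification:
Primary 14M12, 13C40; Secondary 13D02, 14C05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Hilbert-Burch theorem says two things about subschemes of $\PP^n$ of
codimension two. It tells us which of them are defined by the maximal minors of
a $t\times(t+1)$ matrix, and it tells us that the scheme determines the matrix.
In codimension $r+1\geq3$ the matrix has size $t\times(t+r)$ and is no longer a
differential in the resolution of the ideal. Both questions are then much less
well understood.

Kreuzer, Migliore, Nagel and Peterson approached these schemes through
Buchsbaum-Rim sheaves. Working over an infinite field $k$, they proved the
following result. (The terminology is recalled in Section~\ref{prelim}.)

\begin{thm*}[\cite{KMNP} Theorems 3.1 and 3.4]
For $X\subset\PP^n$ of codimension $r+1\geq2$, these conditions are equivalent:
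\begin{enumerate}
\item $X$ is good determinantal;
\item there are a first Buchsbaum-Rim sheaf $\cB$ of rank $r+1$ and a regular
section $s$ of $\cB^*$ whose zero-locus is $X$;
\item $X$ is standard determinantal and a generic complete intersection.
\end{enumerate}
\end{thm*}

This describes the image of the assignment $(\cB,s)\mapsto X$. For a
correspondence like that of Serre and Hartshorne in codimension two \cite{H},
one must also know its fibers. They are governed by the set $\cM_X$ of
cokernels of matrices defining $X$. The question of when $\cM_X$ has a single
element, up to isomorphism and twist, is raised in \cite{KMNP} after
Definition~2.8. It is answered there for codimension two and for complete
intersections.

The closest result we know is due to Faenzi and Fania \cite{FF}. Under a
numerical condition on the degrees, they showed that the map from matrices,
modulo row and column operations, to the Hilbert scheme is generically finite
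if $\dim X\geq1$. They showed that it is birational if $\dim X\geq2$ and all
entries have positive degree. Kleppe \cite{K} obtained infinitesimal
counterparts by comparing the deformations of $X$ with those of the cokernel.
The starting point of \cite{FF}, which is also ours, is that the cokernel is an
$r$-th root of a twist of $\omega_X$. On a smooth complex curve of genus $g$,
however, this leaves $r^{2g}$ candidates. Our main result shows that only one
of them occurs. It assumes nothing about the degrees, and the matrix need not
be general.

\begin{thm*}
Let $X\subset\PP^n$ have codimension $r+1\geq2$ and positive dimension, and
suppose that it satisfies {\rm(a)--(c)}. Assume that $\ch k$ does not divide $r$.
\begin{enumerate}
\item[(i)] Two modules in $\cM_X$ are isomorphic up to twist if and only if
their sheaves have isomorphic stalks at the finitely many points of codimension
one in $X$ where $X$ is not a local complete intersection.
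\item[(ii)] Suppose that there are no such points, for instance that $X$ is
normal. Then $X$ determines its minimal matrix up to row and column operations,
and hence a single cokernel $M_X$ up to twist.
\item[(iii)] In that case the isomorphism classes of pairs $(\cB,s)$ as in
{\rm(b)} correspond bijectively to the sections of the sheaves
$\widetilde M_X(e)$, $e\in\mathbb Z$, which generate at every generic point of
$X$, taken up to scalars.
\end{enumerate}
\end{thm*}

In every codimension $\geq3$, part (ii) fails for some reduced sets of points.
It also fails for some reduced schemes of any positive dimension which are not
local complete intersections in codimension one (Example~\ref{sharp}). So
neither geometric hypothesis can be dropped.

Each of (a), (b) and (c) presupposes a matrix of the right size. In codimension
three we add an equivalent condition which does not.

\begin{thm*}
Let $X\subset\PP^n$ have codimension three, and let $\ch k\neq2$. Then
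{\rm(a)--(c)} are equivalent to
\begin{enumerate}
\item[(d)] $X$ is arithmetically Cohen-Macaulay and a generic complete
intersection, and $I_X$ is, up to twist, the exterior square of a finitely
generated graded module.
\end{enumerate}
\end{thm*}

Section~\ref{prelim} collects what we need about Koszul complexes. In
Section~\ref{unique} we prove the first theorem, by way of a version over any
Cohen-Macaulay local ring. Section~\ref{three} contains the proof of the
second. In Section~\ref{appl} we give applications and examples, and we also
prove the global generation conjecture of \cite{KMNP} (Conjecture~3.8 there).
We do not settle uniqueness when $\ch k$ divides $r$, nor the analogue of (d)
in higher codimension.

\section{Preliminaries}\label{prelim}

We work in two settings. In the graded one, $R=k[x_0,\dots,x_n]$ with $k$
infinite, $\m$ is the irrelevant ideal, and all modules and maps are graded.
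In the local one, $(R,\m)$ is a Cohen-Macaulay local ring. Always $r\geq1$.

\begin{defn}
A map $\Phi:F\to G$ of free modules of ranks $t+r$ and $t$ is {\em standard}
if its ideal of maximal minors $I=I(\Phi)$ is proper of height $r+1$. It is
{\em minimal} if its entries lie in $\m$. We write $A=R/I$ and $M=\coker\Phi$.
The ideal $I$ is a {\em generic complete intersection} if $I_\p$ is a complete
intersection for each of its minimal primes $\p$.

A scheme $X\subset\PP^n$ is {\em standard determinantal} if $I_X=I(\Phi)$ for a
standard $\Phi$, and $\cM_X$ is the set of cokernels of all such $\Phi$. The
scheme is {\em good determinantal} if $\Phi$ can be chosen so that deleting one
row leaves a matrix whose maximal minors generate an ideal of height $\geq r+2$
(possibly the unit ideal).
\end{defn}

\begin{defn}
Let $\Psi:F\to G_1$ be a map of graded free modules with $\rk F-\rk G_1=r+1$
whose cokernel is zero or has grade $r+2$. The sheafification $\cB$ of
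$\ker\Psi$ is a {\em first Buchsbaum-Rim sheaf} of rank $r+1$. The
{\em zero-locus} of $s\in H^0(\cB^*)$ is the scheme defined by the image of
$s:\cB\to\cO_{\PP^n}$, and $s$ is {\em regular} if this scheme has codimension
$r+1$. We then call $(\cB,s)$ a {\em Buchsbaum-Rim pair}. An isomorphism of
pairs is an isomorphism of sheaves which matches the sections.
\end{defn}

We regard $\Phi$ as a complex $W$, with $G$ in homological degree $0$ and $F$
in degree $1$. Let $K=\wedge F\otimes{\rm Sym}\,G$ be the associated Koszul
algebra. It is the direct sum of complexes $K^j$ with terms
\[
K^j_i=\wedge^iF\otimes S^{j-i}G .
\]
Thus $K^1=W$ and $H_0(K^j)=S^jM$. Multiplication and comultiplication give maps
of complexes
\[
\mu:W\otimes K^{j-1}\to K^j,\qquad \Delta:K^j\to W\otimes K^{j-1}.
\]
Explicitly, $\Delta P=\sum w_i\otimes\partial P/\partial w_i$ for a homogeneous
basis $(w_i)$ of $W$. Euler's formula says that $\mu\Delta=j$ on $K^j$.

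\begin{fact}\label{EN}
(\cite{E} Section A2.6, \cite{BE}) Let $\Phi$ be standard. The Eagon-Northcott
and Buchsbaum-Rim complexes are free resolutions of $A$ and $M$ of length
$r+1$, and they are minimal if $\Phi$ is. Moreover $\Ann M=I$. Up to shift and
twist, $K^r$ is the dual of the Eagon-Northcott resolution of the ideal $I$.
In particular, up to twist,
\[
I\cong\wedge^r\coker\Phi^*\qquad\hbox{and}\qquad S^rM\cong\Ext^{r+1}_R(A,R).
\]
Hence $S^rM$ is perfect and $\End(S^rM)=A$.
\end{fact}

\begin{rmk}\label{pres}
After a change of bases, a standard matrix is the direct sum of an identity
block and a minimal standard matrix. By Fact~\ref{EN} the latter is a minimal
presentation of $M$. So an isomorphism between the cokernels of two standard
matrices lifts to an isomorphism of the complexes $W$ once identity blocks have
been added. No blocks are needed if the free modules of the two matrices are
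the same.

If $\p\supset I$ and $M_\p$ needs $\nu$ generators, then $I_\p$ needs
$\binom{\nu+r}{r}$. Thus $I$ determines $\nu$, and $I_\p$ is a complete
intersection if and only if $M_\p\cong A_\p$.
\end{rmk}

We use the acyclicity lemma of \cite{PS} in the following form: a complex
$0\to L_m\to\dots\to L_0$ of finitely generated free $R$-modules is acyclic if
it is so at all primes of height $<m$. The next lemma is known (for the last
assertion compare \cite{KM} Lemma 3.2); we include the short proof.

\begin{lemma}\label{basic}
Let $\Phi$ be standard and let $I$ be a generic complete intersection. Then
$K^{r+1}$ and $K^{r+2}$ are acyclic, $S^{r+1}M$ is perfect of grade $r+1$, and
$\End(M)=A$.
\end{lemma}

\begin{proof}
At a prime of height $\leq r+1$ the module $M$ is cyclic or zero. There $\Phi$
is the sum of an identity block and a single row $y$, which is a regular
sequence or contains a unit. An identity block does not change the homotopy
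type of $K^j$. For the row $y$ and $j\geq r+1$, the complex $K^j$ is the Koszul
complex on $y$. The acyclicity lemma now gives the first assertion. The second
follows because $K^{r+1}$ has length $r+1$ and $S^{r+1}M$ has support $V(I)$.

Both $M$ and $S^rM$ are maximal Cohen-Macaulay over $A$ and generically free of
rank one. So $M$ is isomorphic to a fractional ideal $J$, and $S^rM\cong J^r$.
Then $J:J\subset J^r:J^r=A$.
\end{proof}

\section{Uniqueness and the Correspondence}\label{unique}

The main work of this section goes into the following local statement.

\begin{thm}\label{local}
Let $R$ be a Cohen-Macaulay local ring in which $r$ is invertible. Let $\Phi$
and $\Phi'$ be standard matrices with the same ideal $I$ of height $r+1$, and
assume that $I$ is a generic complete intersection. If the cokernels satisfy
$M_\p\cong M'_\p$ for all primes $\p$ of height $r+2$, then $M\cong M'$.
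\end{thm}

We keep these hypotheses until the theorem is proved, and a prime accent marks
the objects attached to $\Phi'$. We may assume that both matrices are minimal.
They then have the same size by Remark~\ref{pres}. By Fact~\ref{EN} and the
uniqueness of the minimal resolution of $I$, there is an isomorphism of
complexes
\[
\alpha:K^r\longrightarrow K'^{\,r}.
\]
Our task is to extract an $r$-th root of $H_0(\alpha)$. We first find an
identity satisfied by $\alpha$, and then interpret it modulo $\m$.

Put $C=W'\otimes K^{r+1}$ and $C'=W\otimes K'^{\,r+1}$. With the usual sign
$\pm=(-1)^{|w||y|}$, we have maps of complexes
\[
\begin{array}{ll}
j:W\otimes W'\otimes K'^{\,r}\to C, &
w\otimes y\otimes f'\mapsto\pm\,y\otimes w\,\alpha^{-1}(f'),\\[3pt]
j':W'\otimes W\otimes K^r\to C', &
y\otimes w\otimes f\mapsto\pm\,w\otimes y\,\alpha(f).
\end{array}
\]
Define
\[
\theta=j'(1\otimes\Delta):C\to C',\qquad
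\theta'=j(1\otimes\Delta'):C'\to C,\qquad T=\theta'\theta .
\]
Finally, let $N$ be the kernel of $\mu':W'\otimes K'^{\,r}\to K'^{\,r+1}$. Since
$\mu'$ is split surjective in each degree, $N$ is a complex of free modules
whose formation commutes with reduction modulo $\m$.

\begin{prop}\label{identity}
The map $(T-1)j:W\otimes N\to C$ is null-homotopic. In particular it is zero
modulo $\m$.
\end{prop}

\begin{proof}
We first localize at a prime $\p\supset I$ of height $\leq r+2$. Then
$M_\p\cong M'_\p$, so by Remark~\ref{pres} we may identify $W'_\p$ with $W_\p$.
This makes $\alpha$ the dual of an automorphism of a free resolution of $I_\p$.
As $I_\p$ has grade at least two, $\End(I_\p)=R_\p$. Hence $\alpha$ is homotopic
to multiplication by a unit $u$. Therefore $\theta\simeq u\theta_0$ and
$\theta'\simeq u^{-1}\theta_0$, where $\theta_0$ is the map obtained from
$\alpha=1$. The Leibniz rule gives $\Delta\mu=1+\theta_0$ on $W\otimes K^{r+1}$,
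and $\mu\Delta=r+2$ on $K^{r+2}$. So at $\p$ we have
\begin{equation}\label{loc}
T-1\simeq(\Delta\mu-1)^2-1=r\,\Delta\mu,
\qquad \mu\,j|_{W\otimes N}\simeq0 .
\end{equation}

Now we return to $R$ and work in its derived category $D$. Let $U=S^{r+1}M$.
By Lemma~\ref{basic}, $C$ is isomorphic in $D$ to the two-term complex
\begin{equation}\label{twoterm}
F'\otimes U\longrightarrow G'\otimes U .
\end{equation}
So its only homology modules are $H_0$ and $H_1$, and $H_1\subset F'\otimes U$.
Every associated prime of $H_1$ is therefore a minimal prime of $I$. At such a
prime, (\ref{loc}) shows that $T-1$ factors through the acyclic complex
$K^{r+2}$. Hence $T-1$ induces zero on $H_1$.

Let $\pi:C\to H_0$ be the natural map. The triangle $H_1[1]\to C\to H_0$ gives
an exact sequence
\[
0\to\Hom_D(H_0,C)\to\Hom_D(C,C)\to\Hom_R(H_1,H_1).
\]
Thus $T-1=\sigma\pi$ for a unique $\sigma\in\Hom_D(H_0,C)$. The same uniqueness
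holds after localizing.

Let $\tau\subset H_0$ be the image of $\pi j:W\otimes N\to H_0$. It suffices to
show that
\[
\sigma|_\tau\in\Hom_D(\tau,C)
\]
is zero, and we may assume $\tau\neq0$. The module $\tau$ is a quotient of
$M\otimes\ker(M'\otimes S^rM'\to S^{r+1}M')$. So it vanishes at the minimal
primes of $I$, where $M'$ is cyclic. Hence there is a $U$-regular element
$a\in\Ann\tau$. Then $\Hom(\tau,G'\otimes U)=0$, and (\ref{twoterm}) yields
\[
\Hom_D(\tau,C)\hookrightarrow\Ext^1_R(\tau,F'\otimes U)
\cong\Hom_R(\tau,F'\otimes U/aU).
\]
Since $U/aU$ is perfect of grade $r+2$, every associated prime $\p$ of
$\Hom_D(\tau,C)$ contains $I$ and has height $r+2$. At such a prime, identify
$K^{r+2}$ with $S^{r+2}M$ in the derived category, so that $\mu=H_0(\mu)\pi$.
By (\ref{loc}) and uniqueness, $\sigma_\p=r\,\Delta\circ H_0(\mu)$. By
(\ref{loc}) again, $H_0(\mu)$ kills $\tau_\p$. Thus $\sigma|_\tau$ vanishes at
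every associated prime of $\Hom_D(\tau,C)$, and so it is zero.

We have shown that $(T-1)j|_{W\otimes N}$ is zero in $D$. Its source is a
bounded complex of free modules, so it is null-homotopic. The last assertion
holds because the differentials of $W\otimes N$ and $C$ vanish modulo $\m$.
\end{proof}

Let $\kappa=R/\m$, and let a bar denote reduction modulo $\m$. For
$x\in\bar G^*$ and $P\in\bar K$, we write $P(x)$ for the image of $P$ under the
algebra map $\bar K\to\kappa$ which is $x$ on $\bar G$ and zero on $\bar F$.
Evaluating only the symmetric factor gives a surjection
\[
\varepsilon_x:\bar K^r_1=\bar F\otimes S^{r-1}\bar G\longrightarrow\bar F
\qquad(x\neq0).
\]

\begin{lemma}\label{kernels}
Let $x\in\bar G^*$ and $x'\in\bar G'^*$ be nonzero, and suppose that
$(\alpha f)(x')=f(x)$ for all $f\in S^r\bar G$. Then
$\alpha(\ker\varepsilon_x)=\ker\varepsilon_{x'}$.
\end{lemma}

\begin{proof}
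Fix $h\in\bar F'^*$. Extend $x$ to $\bar W$, and $x'$ and $h$ to $\bar W'$, by
zero on the other summand. Let $\partial_x=(x\otimes1)\Delta$ and
$\partial_h=(h\otimes1)\Delta'$ be the corresponding derivations. We only use
elements of homological degree $\leq1$, so no signs occur. For $f\in\bar K^r$
put
\[
\ell(f)=(\partial_h\alpha f)(x').
\]
On $\bar K^r_1$ this is $h\circ\varepsilon_{x'}\circ\alpha$. The two kernels in
the statement have the same dimension and $h$ is arbitrary. So it is enough to
prove that $\ell$ vanishes on $\ker\varepsilon_x$.

Define a functional on $\bar C$ by $\phi(y\otimes P)=h(y)P(x)$. The hypothesis
gives $\phi\theta'(w\otimes P')=x(w)\,(\partial_hP')(x')$. Hence
\[
\phi T(y\otimes P)=\bigl(\partial_h(y\,\alpha(\partial_xP))\bigr)(x')
=(r+1)\,h(y)P(x)+x'(y)\,\ell(\partial_xP),
\]
and $\Lambda=\phi(T-1)$ is given by
\begin{equation}\label{Lambda}
\Lambda(y\otimes P)=r\,h(y)P(x)+x'(y)\,\ell(\partial_xP).
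\end{equation}
By Proposition~\ref{identity}, for each $w$ in $\bar F$ or $\bar G$ there is a
functional $\lambda_w$ on $\bar K'^{\,r+1}$ with
\[
\Lambda(y\otimes wf)=\lambda_w(y\,\alpha f)\qquad(y\in\bar W',\ f\in\bar K^r).
\]

Choose a basis $g_0,\dots,g_{t-1}$ of $\bar G$ with $x(g_0)=1$ and $x(g_a)=0$
for $a\geq1$, so that $\partial_x=\partial/\partial g_0$. Choose
$g'_0,\dots,g'_{t-1}$ in the same way for $x'$. Then $\ker\varepsilon_x$ is
spanned by the elements $e\,g_0^im$, where $e\in\bar F$ and $m$ is a monomial
of degree $r-1-i\geq1$ in $g_1,\dots,g_{t-1}$. Fix one of them.

First take $w=e$. By (\ref{Lambda}),
$\lambda_e(y\,\alpha f)=x'(y)\,\ell(e\,\partial_xf)$ for $y\in\bar G'$ and
$f\in S^r\bar G$. In particular, $\lambda_e$ kills the forms in the ideal
$(g'_1,\dots,g'_{t-1})$. The form $f=g_0^{i+1}m$ vanishes at $x$, so $\alpha f$
lies in this ideal. Taking $y=g'_0$ we obtain
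\begin{equation}\label{first}
(i+1)\,\ell(e\,g_0^im)=0 .
\end{equation}

Next take $w=g_0$. For $y\in\bar F'$ and $f\in S^r\bar G$, (\ref{Lambda}) gives
$\lambda_{g_0}(y\,\alpha f)=r\,h(y)f(x)$. These products span
$\bar K'^{\,r+1}_1$, so on that space
$\lambda_{g_0}(P')=r\,(\partial_hP')(x')$. Apply this to $P'=g'_0\,\alpha f$
with $f=e\,g_0^im$, and compare with (\ref{Lambda}). We get
\[
r\,\ell(e\,g_0^im)=\ell\bigl(\partial_x(e\,g_0^{i+1}m)\bigr)
=(i+1)\,\ell(e\,g_0^im).
\]
The right side is zero by (\ref{first}), and $r$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
There is a flat local extension $R\to R_1$ such that $R_1$ is complete, has
maximal ideal $\m R_1$, and has algebraically closed residue field
(\cite{EGA} $0_{\rm III}$ 10.3.1). It is Cohen-Macaulay. The hypotheses pass to
$R_1$, because contracting a prime does not increase its height. If $M$ and
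$M'$ become isomorphic over $R_1$, then $\Hom(M,M')$ is cyclic by
Lemma~\ref{basic}. A generator is an isomorphism over $R_1$, and hence over
$R$. So we may assume $R=R_1$.

Identify $S^rM$ with $S^rM'$ by $H_0(\alpha)$ and call this module $\omega$.
Write $\PP(-)={\rm Proj}\,{\rm Sym}_A(-)$. The $r$-th Veronese maps embed both
$\PP(M)$ and $\PP(M')$ in $\PP(\omega)$. Let $Z$ be their intersection; it is
proper over $A$. The two tautological line bundles $L$ and $L'$ on $Z$ come
with an identification $L^r=L'^{\,r}$. The local isomorphisms $L'\to L$ whose
$r$-th power is this identification form a finite \'etale cover
$\widetilde Z\to Z$. It is a torsor under the group of $r$-th roots of unity.

We claim that this cover is trivial. Let $Z_0$ be the reduced closed fiber of
$Z$. On $Z_0$ we have surjections
\[
\bar K^r_1\otimes\cO\to\bar F\otimes L^{r-1},\qquad
\bar K'^{\,r}_1\otimes\cO\to\bar F'\otimes L'^{\,r-1}.
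\]
After rescaling, a closed point of $Z_0$ is given by a pair $x,x'$ as in
Lemma~\ref{kernels}. Thus $\alpha$ matches the two kernels at every closed
point. Since $Z_0$ is reduced, we obtain an isomorphism
$\bar F\otimes L^{r-1}\cong\bar F'\otimes L'^{\,r-1}$. Its entries are sections
of
\[
L'^{\,r-1}\otimes L^{1-r}=L\otimes L'^{-1}.
\]
On each connected component of $Z_0$, some entry $\gamma$ is nonzero. The
component is reduced and proper over $\kappa$, so the function $\gamma^r$ is a
nonzero constant on it. A scalar multiple of $\gamma$ is then a section of
$\widetilde Z$. Finite \'etale covers of a proper scheme over a complete local
ring are equivalent to those of its reduced closed fiber (\cite{SGA} I 8.3 and
X 2.1). Hence $\widetilde Z$ is a disjoint union of $r$ copies of $Z$, as
claimed.

Let $\Omega\subset{\rm Spec}\,A$ be the open set where $M$ and $M'$ are locally
isomorphic. For a local isomorphism $\beta:M'\to M$, the map $S^r\beta$ is an
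automorphism of $\omega$, hence multiplication by a unit. This has two
consequences. First, $Z=\PP(M)$ over $\Omega$, so the fibers of
$Z_\Omega\to\Omega$ are nonempty projective spaces. Second, since $\End(M)=A$,
the $\beta$ with $S^r\beta=1$ form an \'etale cover
$\widetilde\Omega\to\Omega$ of degree $r$, and its pullback to $Z_\Omega$ is
$\widetilde Z_\Omega$.

The map $\widetilde Z_\Omega\to\widetilde\Omega$ is proper and surjective with
connected fibers. So the images of the $r$ copies of $Z_\Omega$ partition
$\widetilde\Omega$ into $r$ open and closed sets. Each maps onto $\Omega$, and
therefore each has degree one. Thus $M$ and $M'$ are isomorphic over $\Omega$.
They are maximal Cohen-Macaulay $A$-modules and $\Omega$ contains all primes of
$A$ of height $\leq1$, so the isomorphism extends.
\end{proof}

For the rest of this section we are in the graded setting.

\begin{thm}\label{graded}
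Let $X\subset\PP^n$ be good determinantal of codimension $r+1$ and positive
dimension, and assume that $\ch k$ does not divide $r$. Let $\Sigma$ be the set
of points of codimension one in $X$ where $X$ is not a local complete
intersection. Then $\Sigma$ is finite, and for $M,M'\in\cM_X$ the following are
equivalent:
\begin{enumerate}
\item $M\cong M'(e)$ for some $e$;
\item $\widetilde M_z\cong\widetilde M'_z$ for all $z\in\Sigma$.
\end{enumerate}
If $\Sigma$ is empty, the minimal matrix defining $X$ is unique up to row and
column operations.
\end{thm}

\begin{proof}
By \cite{KMNP} Theorem 3.4, $I_X$ is a generic complete intersection. By
Remark~\ref{pres}, the primes where it is not a complete intersection are those
where $M$ is not cyclic. They are the primes containing the first Fitting ideal
of $M$, which is homogeneous of height $\geq r+2$. Those of height $r+2$ are
therefore homogeneous and finite in number. They differ from $\m$ because
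$\dim X\geq1$, so they are the primes of the points of $\Sigma$.

Clearly (a) implies (b). If (b) holds, then $M_\p\cong M'_\p$ for all primes of
height $r+2$, and Theorem~\ref{local} gives $M_\m\cong M'_\m$. By
Lemma~\ref{basic} the graded module $\Hom(M,M')$ is then cyclic. A homogeneous
generator is an isomorphism at $\m$, hence an isomorphism. The last assertion
follows from Remark~\ref{pres}.
\end{proof}

We now bring in the sheaves. The constructions in the next proof are those of
\cite{KMNP} Theorem 3.1; we check that they are mutually inverse.

\begin{prop}\label{pairs}
Let $X\subset\PP^n$ have codimension $r+1$. There is a bijection between the
isomorphism classes of
\begin{enumerate}
\item Buchsbaum-Rim pairs $(\cB,s)$ with zero-locus $X$, and
\item pairs $(M,m)$, where $M\in\cM_X$ and $m\in M_0$ generates $M$ at every
minimal prime of $I_X$.
\end{enumerate}
Under it, $\mathcal Ext^1(\cB^*,\cO_{\PP^n})$ is the sheafification of $M/Rm$.
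\end{prop}

\begin{proof}
Given $(\cB,s)$, put $B=H^0_*(\cB)$ and $Q=B^*/Rs$. Let $M=\Ext^1_R(Q,R)$, and
let $m\in M_0$ be the class of
\begin{equation}\label{ext}
0\to R\xrightarrow{\ s\ }B^*\to Q\to0 .
\end{equation}
Write $B=\ker(\Psi:F\to G_1)$. As $\coker\Psi$ has grade at least three,
$B^*=\coker\Psi^*$. Lift $s$ to an element of $F^*$ and adjoin it to $\Psi$ as
a first row. This gives $\Phi:F\to R\oplus G_1$, and the proof of \cite{KMNP}
Theorem~3.1 shows that $I(\Phi)=I_X$. Now $\Phi^*$ is a free resolution of $Q$.
Hence $M=\coker\Phi\in\cM_X$, and $m$ is the image of $(1,0)$. Also
$M/Rm=\coker\Psi=\Ext^1_R(B^*,R)$. So $(M,m)$ is as in (b), and the last
assertion holds.

Suppose that two Buchsbaum-Rim pairs give isomorphic pairs $(M,m)$. By
Remark~\ref{pres}, the isomorphism is induced by an isomorphism of the modules
$Q$. The latter matches the classes of the extensions (\ref{ext}), so it lifts
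to an isomorphism of the pairs $(B^*,s)$. Since $B$ is reflexive, our map is
injective.

Finally, let $(M,m)$ be as in (b). Write $M=\coker(\Phi_0:F_0\to G_0)$ with
$\Phi_0$ standard, and lift $m$ to $v\in G_0$. The matrix
\[
\Phi=\begin{pmatrix}1&0\\-v&\Phi_0\end{pmatrix}:R\oplus F_0\to R\oplus G_0
\]
presents $M$, and $(1,0)$ maps to $m$. Deleting the first row gives a
presentation $\Psi$ of $M/Rm$, which has grade $\geq r+2$. The first row maps
$\ker\Psi$ onto $\Ann m$. This ideal contains $I_X$ and agrees with it at the
minimal primes of $I_X$, so it equals $I_X$. We obtain a Buchsbaum-Rim pair
with zero-locus $X$ which is sent to $(M,m)$.
\end{proof}

\begin{thm}\label{serre}
Let $X$ be as in Theorem~\ref{graded}, with $\Sigma$ empty, and fix
$M_X\in\cM_X$. The isomorphism classes of Buchsbaum-Rim pairs with zero-locus
$X$ are in bijection with
\[
\coprod_{e\in\mathbb Z}\ \bigl\{m\in H^0(X,\widetilde M_X(e))\ \big|\
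m\hbox{ generates at every generic point of }X\bigr\}\big/k^* .
\]
If $X$ is a local complete intersection, this is the set of effective Cartier
divisors $Y\subset X$ such that $\cO_X(Y)$ is a twist of $\widetilde M_X$. The
sheaf $\cB^*$ fails to be locally free exactly along $Y$.
\end{thm}

\begin{proof}
By Theorem~\ref{graded}, the modules $M_X(e)$ represent the isomorphism classes
in $\cM_X$, each exactly once. Their graded automorphisms are scalars by
Lemma~\ref{basic}. They have depth at least two, so
$H^0_*(\widetilde M_X)=M_X$. Now apply Proposition~\ref{pairs}. If $X$ is a
local complete intersection then $\widetilde M_X$ is a line bundle, and a
divisor determines its section up to a scalar because $H^0(\cO_X)=k$. The last
assertion follows from the formula for $\mathcal Ext^1(\cB^*,\cO_{\PP^n})$,
since $\cB^*$ has a locally free resolution of length one.
\end{proof}

Theorems \ref{graded} and \ref{serre} together prove our first theorem.

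\section{A Characterization in Codimension Three}\label{three}

In this section $\ch k\neq2$. The computation in the following lemma is that of
the second Adams operation of Gillet and Soul\'e \cite{GS}. Walker \cite{W} used
the same device to bound Betti numbers.

\begin{lemma}\label{adams}
Let $Q_0$ be a finitely generated graded torsion-free module of rank two over a
polynomial ring in three variables, locally free away from $\m$. If
$\wedge^2Q_0$ is torsion-free, then $Q_0$ has projective dimension at most one.
\end{lemma}

\begin{proof}
The module $Q_1=Q_0^{**}$ has projective dimension at most one, and $Q_1/Q_0$
has finite length. Let $h(z)$ be the Hilbert series of $Q_1/Q_0$. We show that
$h(1)=0$.

For $i=0,1$, let $L_i$ be the minimal resolution of $Q_i$, and write the
Hilbert series of $Q_i$ as $q_i(z)/(1-z)^3$. Then $q_1(1)=2$ and
$q_0=q_1-h(z)(1-z)^3$. Let $C_i$ be the summand of $L_i\otimes L_i$ on which
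the signed interchange of the factors acts by $-1$. We have
$H_0(C_i)=\wedge^2Q_i$, and the higher homology has finite length. Taking the
trace of the interchange shows that the alternating sum of the Hilbert series
of the terms of $C_i$ is
\[
\chi_i(z)=\frac{q_i(z)^2-q_i(z^2)}{2(1-z)^3}.
\]
Therefore
\[
\chi_0-\chi_1=-q_1(z)h(z)+\tfrac12h(z)^2(1-z)^3+\tfrac12h(z^2)(1+z)^3 .
\]
This Laurent polynomial takes the value $2h(1)$ at $z=1$.

On the other hand, $C_1$ has length at most two, so it is acyclic. The complex
$C_0$ has length at most four. The acyclicity lemma, applied to its terms of
degree $\geq1$, shows that $H_j(C_0)=0$ for $j\geq2$. The map
$\wedge^2Q_0\to\wedge^2Q_1$ is an isomorphism away from $\m$ and its source is
torsion-free, so it is injective. Thus $\chi_1-\chi_0$ is the sum of the Hilbert
series of its cokernel and of $H_1(C_0)$. It follows that $2h(1)\leq0$.
\end{proof}

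\begin{thm}\label{codim3}
Let $X\subset\PP^n$ have codimension three. The following are equivalent:
\begin{enumerate}
\item $X$ is standard determinantal;
\item $X$ is arithmetically Cohen-Macaulay, and $I_X\cong\wedge^2Q$ up to twist
for some finitely generated graded $R$-module $Q$.
\end{enumerate}
Consequently, $X$ is good determinantal if and only if it is a generic complete
intersection and satisfies {\rm(b)}.
\end{thm}

\begin{proof}
Fact~\ref{EN} gives (a) $\Rightarrow$ (b). Assume (b); we suppress the twist.
Let $\bar R$ be the quotient of $R$ by $n-2$ linear forms which are a regular
sequence on $R/I_X$, and put $\bar Q=Q\otimes\bar R$. Then
$\wedge^2\bar Q\cong I_X\otimes\bar R\cong I_X\bar R$, which is an
$\m$-primary ideal in three variables. So $\bar Q$ has rank two. Away from $\m$
it is locally generated by two elements, and hence locally free.

Let $Q_0$ be $\bar Q$ modulo its torsion. The surjection
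$\wedge^2\bar Q\to\wedge^2Q_0$ has torsion kernel, so it is an isomorphism. In
particular $Q$ and $Q_0$ need the same number of generators, say $t+2$. Here
$t\geq1$, as $I_X$ is not principal. Let $F^*\to Q$ be a minimal free cover. By
Lemma~\ref{adams} there is a minimal resolution
\[
0\to\bar G^*\to\bar F^*\to Q_0\to0,\qquad \rk\bar G^*=t,
\]
and its matrix is the transpose of a standard one, because $Q_0$ is locally
free away from $\m$.

Let $E\subset\bar G^*$ be the image in $\bar F^*$ of $\ker(F^*\to Q)$. The
equality $\wedge^2\bar Q=\wedge^2Q_0$ says that
$E\wedge\bar F^*=\bar G^*\wedge\bar F^*$ inside $\wedge^2\bar F^*$. Since the
Eagon-Northcott resolution is minimal,
$\bar G^*\otimes\bar F^*\to\bar G^*\wedge\bar F^*$ is a minimal free cover. By
Nakayama's lemma, $E\otimes\bar F^*\to\bar G^*\otimes\bar F^*$ is onto. Hence
$E=\bar G^*$.

We can therefore lift a homogeneous basis of $\bar G^*$ to relations of $Q$.
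These define a map $\Phi^*:G^*\to F^*$. Its maximal minors generate an
$\m$-primary ideal of $\bar R$, so $\Phi$ is standard. We get a surjection
\[
I(\Phi)\cong\wedge^2\coker\Phi^*\longrightarrow\wedge^2Q\cong I_X ,
\]
which is an isomorphism because both sides are torsion-free of rank one.
Isomorphic ideals of grade at least two are equal, so $I_X=I(\Phi)$. The last
assertion follows from \cite{KMNP} Theorem 3.4.
\end{proof}

\section{Applications and Examples}\label{appl}

We begin with the map to the Hilbert scheme.

\begin{cor}\label{hilb}
Assume that $\ch k$ does not divide $r$. Let $\Phi,\Phi':F\to G$ be homogeneous
standard matrices defining the same scheme $X$. If $\dim X\geq1$ and $X$ is a
local complete intersection in codimension one, then $\Phi'=a\Phi b$ for graded
automorphisms $a$ of $G$ and $b$ of $F$.
\end{cor}

\begin{proof}
The scheme $X$ is good by \cite{KMNP} Theorem 3.4, so $M\cong M'(e)$ by
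Theorem~\ref{graded}. The Buchsbaum-Rim complex shows that $M$ and $M'$ have
the same Hilbert series. Hence $e=0$, and Remark~\ref{pres} applies.
\end{proof}

Under the numerical condition of \cite{FF}, the general $X$ is nonsingular in
codimension two. So in characteristic zero the map studied there is birational
onto its image whenever $\dim X\geq1$. Theorem~\ref{local} also applies to
singularities which are not cones.

\begin{cor}
Let $R$ be a regular local ring in which $r$ is invertible, and let $\Phi$ be a
minimal standard matrix with $R/I(\Phi)$ normal. Then $I(\Phi)$ determines
$\Phi$ up to row and column operations.
\end{cor}

\begin{proof}
At a prime $\p\supset I(\Phi)$ of height $\leq r+2$ the ring $A_\p$ is regular,
so $I(\Phi)_\p$ is a complete intersection. Apply Remark~\ref{pres} and
Theorem~\ref{local}.
\end{proof}

Next we prove Conjecture 3.8 of \cite{KMNP}, in any characteristic. We use a
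theorem of Bruns \cite{B}: if a matrix with entries in $\m$ has more columns
than rows, then deleting one column lowers the height of its ideal of maximal
minors by at most one.

\begin{prop}
Let $X\subset\PP^n$ be standard determinantal of codimension $r+1\geq3$. Then
there are a good determinantal scheme $S\supset X$ of codimension $r$ and a
module $M_S\in\cM_S$ such that $\widetilde M_S$ is globally generated and $X$
is the zero-locus of a regular section in $H^0(S,\widetilde M_S)$.
\end{prop}

\begin{proof}
Let $\Phi:F\to G$ be a minimal matrix for $X$, twisted so that the largest
degree of a generator of $G$ is $0$. Write $F=F_-\oplus F_+$, with generators
of degrees $\leq0$ and $>0$ respectively. A row of $\Phi$ belonging to a
generator of degree $0$ vanishes on $F_-$, and its entries generate a proper
ideal containing $I_X$. Hence $\rk F_+\geq r+1$ and $\rk F_-<t$.

Adjoin to $\Phi$ a row $\rho:F\to R$ of degree $0$ which vanishes on $F_-$, and
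call the result $\Psi$. Let $z\notin X$ be a point over the algebraic closure
of $k$. Then $\Psi(z)$ drops rank exactly when $\rho(z)$ kills the
$r$-dimensional space $\ker\Phi(z)$. This imposes $r-\nu$ independent linear
conditions on $\rho$, where $\nu$ is the dimension of the kernel of $\Phi(z)$
on $F_-$. If $\nu\geq1$, any $t\times(t+\nu-1)$ submatrix of $\Phi$ containing
the columns of $F_-$ drops rank at $z$. By Bruns' theorem, this happens in
codimension $\nu$. So the pairs $(z,\rho)$ with $z\notin X$ and $\Psi(z)$ of
non-maximal rank have codimension at least $r$. For general $\rho$, the matrix
$\Psi$ therefore defines a scheme $S\supset X$ of codimension $r$.

Deleting $\rho$ shows that $S$ is good. The module $M_S=\coker\Psi$ is
generated in degrees $\leq0$, so its sheaf is globally generated. The new row
gives an element of $M_S$ of degree $0$. By the proof of \cite{KMNP}
Theorem~3.7, it is a regular section with zero-locus $X$.
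\end{proof}

\begin{example}\label{sharp}
Let $r\geq2$ and $n\geq r+1$. For distinct $a_0,\dots,a_{r+1}\in k$, let $M_a$
be the cokernel of
\[
\begin{bmatrix}
x_0&x_1&\cdots&x_{r+1}\\
a_0x_0&a_1x_1&\cdots&a_{r+1}x_{r+1}
\end{bmatrix}.
\]
The minors generate the ideal $(x_ix_j\mid0\leq i<j\leq r+1)$, which does not
depend on $a$. It defines a reduced union $X$ of $r+2$ linear spaces of
codimension $r+1$, so $X$ is good determinantal. The kernel of the map from
$(M_a)_0=k^2$ to the localization of $M_a$ at the $i$-th component is spanned
by $(1,a_i)$. Hence $M_a$ determines the points $(1:a_i)\in\PP^1$ up to a
projectivity. There are at least four of them, so $\cM_X$ has infinitely many
classes up to twist.

For $n=r+1$ the scheme $X$ is a smooth set of points. For $n>r+1$ it has
positive dimension, and $\Sigma$ consists of one point, the generic point of
the vertex. Thus uniqueness requires both $\dim X\geq1$ and the condition in
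codimension one. The same example shows that the height $r+2$ in
Theorem~\ref{local} cannot be lowered.
\end{example}

\begin{rmk}
Three questions remain open here. We do not know whether Theorem~\ref{local}
holds when $r$ is not invertible; this hypothesis is used in
Lemma~\ref{kernels} and to make $\widetilde Z$ \'etale over $Z$. We have not
described $\cM_X$ for zero-dimensional $X$. Finally, we do not know whether,
for $r\geq3$, an arithmetically Cohen-Macaulay scheme of codimension $r+1$
whose ideal is an $r$-th exterior power must be standard determinantal.
\end{rmk}

\end{document}
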